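\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\B}{\mathfrak B}
\newcommand{\F}{\mathcal F}
\newcommand{\bn}{\mathbb N}

\begin{document}
\title[Disintegration without measurable labels]{Disintegration of projective measures without measurable labels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Projective limits, transfer operator, random walk, disintegration, Radon measure, caliber}

\begin{abstract}
We ask when a quasi-invariant measure on the backward paths of an endomorphism disintegrates over the starting point. Dutkay and Jorgensen obtained a disintegration into random walks for finite-to-one maps whose inverse branches are measurably labelled. We give a necessary and sufficient condition, valid on any measurable space. We then prove their formula for every continuous finite-to-one endomorphism of a compact Hausdorff space, assuming neither labels nor metrizability. The formula holds for all Baire functions, and a two-to-one example shows that it cannot be extended to all Borel functions. For endomorphisms with metrizable fibers, the existence of disintegrations is equivalent to a caliber property of Radon measures, and so is independent of ZFC.
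\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We prove a disintegration theorem for measures on the space of backward paths of an endomorphism $r$ of a space $X$. Such measures provide the Hilbert spaces for wavelet constructions on dynamical systems, and a disintegration describes them as mixtures of random walks on trees of preimages. Dutkay and Jorgensen \cite[Theorem 3.4]{DJ07} obtained this description for finite-to-one maps. They start from a continuous map of a compact Hausdorff space, but their theorem has the additional hypothesis that the preimages can be counted and labelled measurably. Our purpose is to determine what is true without it.

Bezuglyi and Jorgensen \cite{BJ} observed that Rokhlin's conditional measures extend the theorem to all surjective endomorphisms of standard Borel spaces. On compact Hausdorff spaces, Jorgensen and Tian \cite{JT} construct path measures from a transfer operator which is given in advance. The general tool for nonmetrizable spaces is the theorem of A.~and C.~Ionescu Tulcea \cite{IT}, \cite[\S453]{Fre}. It requires an almost strong lifting, which need not exist, by an example of Losert \cite{Los}. Jamneshan and Tao \cite{JaT} avoid this obstacle by replacing the space with a canonical model.

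We keep the given space and impose conditions only on the fibers of $r$. Our main result, Theorem \ref{main}, first characterizes the existence of a random walk disintegration on an arbitrary measurable space. It then shows that, for continuous finite-to-one maps of compact Hausdorff spaces, the labelling hypothesis can be dropped. More generally, a disintegration exists whenever $r$ becomes finite-to-one after a metrizable coordinate is adjoined; this includes the standard Borel case. Finally, the theorem identifies the exact set-theoretic assumption under which finite fibers can be replaced by metrizable ones. Theorem \ref{counter} supplies the matching counterexamples. One of them is a two-to-one system whose measure has no almost strong lifting, so our finite-to-one theorem is not a case of \cite{IT}. We know of no earlier version of these results on finite and metrizable fibers.

Several of the methods have a history. Theorem \ref{onestep} rests on the decomposition into relative atoms, which goes back to Maharam and Rokhlin. D\v zamonja and Kunen \cite{DK} and Borodulin-Nadzieja \cite{BN} used exhaustion and precaliber arguments to relate fibers to the Maharam type of a measure and the separability of its support. Cascales, Kadets and Rodr\'\i guez \cite{CKR} obtained measurable selections by shrinking a multifunction until every choice is measurable. The recursion in Lemma \ref{omega1} is of a kind familiar from selection theory; see \cite{Gra}. The use of $\aleph_2$ coordinates and a free set in Section \ref{examples} comes from Losert's example, as presented in \cite[\S453]{Fre}.

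\section{Endomorphisms and measures}\label{setting}

Let $(X,\B)$ be a measurable space and $r$ a measurable map of $X$ onto itself. The sets $r^{-1}(x)$ are the \emph{fibers}, and we write $rF$ for the image of a set $F$. Put
\[
X_\infty=\{(x_0,x_1,\dots): r(x_{n+1})=x_n\text{ for all }n\},\qquad
\hat r(x_0,x_1,\dots)=(r(x_0),x_0,x_1,\dots).
\]
The coordinate maps $\theta_n$ generate a sigma-algebra $\B_\infty$, and $\Omega_x=\theta_0^{-1}(x)$ is the set of paths starting at $x$. All functions are real-valued, and \emph{$\mu$-measurable} means measurable for the completion of $\mu$.

Fix a measurable $V:X\to[0,\infty)$, possibly unbounded, and a finite measure $\mu_0$ with the \emph{fixed-point property}
\[
r_*\nu=\mu_0,\qquad\text{where }\nu:=V\mu_0 .
\]
For a function $D$ on $X$ write $D^{(n)}=\prod_{k<n}D\circ r^k$. The measures $\mu_n=V^{(n)}\mu_0$ satisfy $r_*\mu_{n+1}=\mu_n$. The transfer operator on $L^\infty(\mu_0)$ is $Rg=d\,r_*(g\nu)/d\mu_0$. By induction, for bounded measurable $k$ and $g$,
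\begin{equation}\label{dual}
\int k\,R^ng\,d\mu_0=\int (k\circ r^n)\,g\,d\mu_n .
\end{equation}

A measure $\hat\mu$ on $\B_\infty$ is \emph{$V$-quasi-invariant} if $\int f\circ\hat r^{-1}d\hat\mu=\int f\cdot(V\circ\theta_0)\,d\hat\mu$ for all measurable $f\ge0$. Testing on $f=g\circ\theta_n$ shows that $\hat\mu$ is $V$-quasi-invariant with $(\theta_0)_*\hat\mu=\mu_0$ exactly when
\begin{equation}\label{marg}
(\theta_n)_*\hat\mu=\mu_n\qquad(n\ge0).
\end{equation}
There is at most one such measure. We seek probability measures $P_x$ on $\Omega_x$ with
\begin{equation}\label{dis}
\int_{X_\infty}f\,d\hat\mu=\int_X\Big(\int_{\Omega_x}f\,dP_x\Big)d\mu_0(x).
\end{equation}
In formulas of this kind, the $\mu_0$-measurability of the inner integral is part of the assertion. We recall the result to be improved.

\begin{theorem}[{\cite[Theorem 3.4]{DJ07}}]\label{old}
Let $V$ be bounded and let $x\mapsto\#r^{-1}(x)$ be finite and measurable. Suppose that measurable maps $\tau_i:\{x:\#r^{-1}(x)\ge i\}\to X$, with measurable ranges, list each fiber without repetition. Then \eqref{dis} holds for all bounded measurable $f$, where $P_x$ is a random walk which steps from a point to its preimage $y$ with probability $\Delta(y)$, for a suitable measurable function $\Delta$.
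\end{theorem}

We call $(X,r,V,\mu_0)$ a \emph{compact system} if $X$ is compact Hausdorff, $r$ is continuous, $V$ is Borel and $\mu_0$ is Radon. Then $X_\infty$ is compact, and the functions $g\circ\theta_n$ with $g\in C(X)$ are dense in $C(X_\infty)$. Hence there is a unique Radon measure $\hat\mu$ satisfying \eqref{marg}.

Let $\pi:K\to L$ be a continuous surjection of compact Hausdorff spaces and $\lambda$ a Radon measure on $K$. A \emph{disintegration} of $\lambda$ along $\pi$ is a family of Radon probability measures $\lambda_l$ on $\pi^{-1}(l)$ such that
\[
\int f\,d\lambda=\int\Big(\int f\,d\lambda_l\Big)d(\pi_*\lambda)(l)
\]
for all continuous $f$, or equivalently for all bounded Baire $f$. It is a \emph{Borel disintegration} if the formula holds for all bounded Borel $f$. Disintegrations of $\hat\mu$ are always taken along $\theta_0$. By \eqref{dual} they satisfy the Markov relation $\int g\circ\theta_n\,dP_x=R^ng(x)$ a.e., for each $g\in C(X)$.

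We use the following elementary facts. Every Radon measure on $L$ is the image of a Radon measure on $K$. Every compact set lies in a Baire set of the same measure. Every Borel function is measurable for a sigma-algebra generated by countably many compact sets. Every compact $F\subset X_\infty$ equals $\bigcap_n\theta_n^{-1}(\theta_nF)$.

The case of metrizable fibers turns out to depend on the following statement.
\begin{itemize}
\item[(C)] If $M_c$, $c<\omega_2$, are compact sets of positive measure in a compact Radon probability space, then some point lies in $M_c$ for uncountably many $c$.
\end{itemize}
By compactness, (C) holds if $\aleph_1$ or $\aleph_2$ is a precaliber of measure algebras, that is, if every family of that many nonzero elements has a centered subfamily of the same size. This is so for $\aleph_1$ under Martin's axiom with $\neg$CH, and for $\aleph_2$ under CH; see \cite{DK,DP}.

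On the other hand, adding $\aleph_2$ Cohen reals produces a Luzin set $A\subset\prod_{n\ge1}\{0,1\}^{n+2}$ of size $\aleph_2$: its intersection with each meager set is countable. For $c\in A$ let $M_c$ consist of those $y\in\{0,1\}^{\bn}$ which extend none of the words $c(n)$. These compact sets have measure at least $3/4$. For fixed $y$ the condition $y\in M_c$ is nowhere dense in $c$, so (C) fails. Thus (C) is independent of ZFC.

\section{Disintegration}

We begin on an arbitrary measurable space. A \emph{weight} is a function $\Delta:X\to[0,1]$, not necessarily measurable, whose sum over every fiber is $1$. Put
\[
R_\Delta g(x)=\sum_{r(y)=x}\Delta(y)g(y).
\]
A \emph{branch} is a map $\tau:A\to X$, $A\subset X$, such that $r(\tau(x))=x$ and $\tau^{-1}(B)$ is $\mu_0$-measurable for each $B\in\B$. A sequence of branches $\tau_i:A_i\to X$ is \emph{sufficient} if $\nu(B)=0$ whenever $B\in\B$ and all the sets $\tau_i^{-1}(B)$ are $\mu_0$-null. The branches may overlap, omit points, and have nonmeasurable ranges.

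\begin{theorem}\label{onestep}
The following are equivalent.
\begin{enumerate}
\item[(i)] There is a weight $\Delta$ such that, for every bounded $\B$-measurable $g$, the function $R_\Delta g$ is $\mu_0$-measurable and
\begin{equation}\label{step}
\int g\,d\nu=\int R_\Delta g\,d\mu_0 .
\end{equation}
\item[(ii)] There is a sufficient sequence of branches.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i). The measure $\nu$ has a $\B$-measurable density $h$ with respect to $B\mapsto\sum_i2^{-i}\mu_0(\tau_i^{-1}B)$. Let $\delta_i=2^{-i}h\circ\tau_i$ on $A_i$, and $\delta_i=0$ elsewhere. Then
\[
\int g\,d\nu=\int\sum_i\delta_i\cdot(g\circ\tau_i)\,d\mu_0 .
\]
Taking $g=\chi_B\circ r$ shows that $\sum_i\delta_i(x)=1$ for a.e.\ $x$. For such $x$ and $y\in r^{-1}(x)$, let $\Delta(y)$ be the sum of the $\delta_i(x)$ with $\tau_i(x)=y$. On each remaining fiber let $\Delta$ be the indicator of one point. This weight satisfies (i).

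(i)$\Rightarrow$(ii). Put $p_x(E)=R_\Delta\chi_E(x)$, and let $\mathcal D_n$ be the $n$th dyadic partition of $[0,1]$. For measurable $\psi:X\to[0,1]$ the function
\[
e_\psi(x)=\sum_tp_x(\psi=t)^2=\lim_n\sum_{D\in\mathcal D_n}p_x(\psi\in D)^2
\]
is $\mu_0$-measurable. If $\psi$ is a function of $\psi'$, then $e_{\psi'}\le e_\psi$. Countably many such maps can be coded by a single one, so some $\psi$ minimizes $\int e_\psi\,d\mu_0$. Given $B\in\B$, compare $\psi$ with a map coding $(\psi,\chi_B)$. This gives
\begin{equation}\label{nosplit}
\sum_tp_x(\{\psi=t\}\cap B)\,p_x(\{\psi=t\}\setminus B)=0\qquad\text{for a.e. }x.
\end{equation}

For rational $q\in(0,1)$ let $t_q(x)=\min\{t:p_x(\psi\le t)\ge q\}$. These functions are $\mu_0$-measurable, and every atom of $\psi_*p_x$ is among the $t_q(x)$. For $B\in\B$ the function
\[
w_{q,B}(x):=p_x(\{\psi=t_q(x)\}\cap B)=\lim_n\sum_{D\in\mathcal D_n}\chi_D(t_q(x))\,p_x(\{\psi\in D\}\cap B)
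\]
is also $\mu_0$-measurable. Whenever $w_{q,X}(x)>0$, choose a point $\tau_q(x)\in r^{-1}(x)$ at which $\Delta>0$ and $\psi=t_q(x)$. By \eqref{nosplit}, $\tau_q^{-1}(B)$ agrees with $\{w_{q,B}>0\}$ up to a null set, so $\tau_q$ is a branch. If all the $\tau_q^{-1}(B)$ are null, then $p_x(B)\le\sum_qw_{q,B}(x)=0$ a.e., and $\nu(B)=0$ by \eqref{step}.
\end{proof}

\subsection{Thin sets}
In this subsection the system is compact. Call a compact set $C\subset X$ \emph{thin} if $\mu_0(rF\cap rF')=0$ for all disjoint compact sets $F,F'\subset C$.

\begin{lemma}\label{thin}
If $r$ is finite-to-one, then $\nu$ is carried by countably many thin sets.
\end{lemma}

\begin{proof}
For a finite family $\mathcal P$ of disjoint compact sets put $n_{\mathcal P}=\sum_{F\in\mathcal P}\chi_{rF}$. Choose countably many families $\mathcal P_k$ such that $m=\sup_kn_{\mathcal P_k}$ is an essential supremum: $n_{\mathcal P}\le m$ a.e.\ for every $\mathcal P$. Since $m(x)\le\#r^{-1}(x)<\infty$, the supremum is attained at each point. So almost all of $X$ is covered by countably many compact sets $H$, on each of which $m=n_{\mathcal P}$ for some $\mathcal P$.

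Fix such $H$ and $\mathcal P$, and let $F\in\mathcal P$. If $F',F''$ are disjoint compact subsets of $F\cap r^{-1}H$, then replacing $F$ by these two sets raises the count to $m+1$ on $rF'\cap rF''$. Hence $F\cap r^{-1}H$ is thin. If $G$ is a compact subset of $r^{-1}H\setminus\bigcup\mathcal P$, then adjoining $G$ raises the count to $m+1$ on $rG$, so $\nu(G)\le\mu_0(rG)=0$. Thus these thin sets cover $\nu$-almost all of $r^{-1}H$.
\end{proof}

The map $r$ need not be injective on a thin set, even after a null set of fibers is discarded. We must therefore choose points, and the choices must remain measurable when they are iterated. For this we enlarge the Baire sigma-algebra slightly.

\begin{lemma}\label{branch}
Suppose that $\nu$ is carried by thin sets $C_1,C_2,\dots$. Let $\F$ be a countable family of compact sets which contains $X$ and the $C_j$, and is closed under finite intersections and under images and preimages by $r$. Let $\B$ be generated by $\F$ and the Baire sets, and assume that $V$ is $\B$-measurable. Then $r$ is $\B$-measurable, and $\mu_0|_\B$ has a sufficient sequence of branches.
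\end{lemma}

\begin{proof}
The first assertion is clear. Fix $C=C_j$. It is enough to find a branch $\tau:rC\to C$ with $\nu(B\cap C)\le\mu_0(\tau^{-1}B)$ for all $B\in\B$.

Choose a Radon measure $\lambda$ on $C$ with $r_*\lambda=\mu_0|_{rC}$. Let $F\subset C$ be compact. Each compact $G\subset(C\cap r^{-1}rF)\setminus F$ satisfies $\lambda(G)\le\mu_0(rG)=\mu_0(rG\cap rF)=0$. So $F$ and $C\cap r^{-1}rF$ differ by a $\lambda$-null set. It follows that, for compact $F,F'\subset C$,
\begin{equation}\label{meet}
\lambda(F)=\mu_0(rF),\qquad \mu_0(rF\cap rF')=\lambda(F\cap F')=\mu_0(r(F\cap F')).
\end{equation}
Since $\nu(F)\le\mu_0(rF)$, regularity gives $\nu|_C\le\lambda$.

Enumerate $\F=\{F_1,F_2,\dots\}$. For $x\in rC$ put $K_0(x)=C\cap r^{-1}(x)$. Let $K_m(x)=K_{m-1}(x)\cap F_m$ if this set is nonempty, and $K_m(x)=K_{m-1}(x)$ otherwise. Choose $\tau(x)\in\bigcap_mK_m(x)$.

By induction on $m$, the set $rC$ splits into finitely many sets $E\in\B$, on each of which $K_{m-1}(x)=G\cap r^{-1}(x)$ for a fixed $G\in\F$, $G\subset C$. Indeed, on such an $E$ we have $\tau(x)\in F_m$ exactly when $x\in r(G\cap F_m)$, and this set belongs to $\F$. Thus $\tau^{-1}(F_m)\in\B$. As $E\subset rG$, \eqref{meet} also shows that $\tau^{-1}(F_m)=r(C\cap F_m)$ up to a null set.

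Next let $Z$ be a compact $G_\delta$ set, and write $C\setminus Z=\bigcup_nG_n$ with $G_n$ compact. Enclose $r(C\cap Z)$ and $rG_n$ in Baire sets $B$ and $B_n$ of the same respective measures. By thinness each $B\cap B_n$ is a Baire null set, and
\[
(B\cap rC)\setminus\bigcup_n(B\cap B_n)\ \subset\ \tau^{-1}(Z)\ \subset\ B\cap rC .
\]
Hence $\tau^{-1}(Z)$ is measurable for the completion of $\mu_0|_\B$, and it equals $r(C\cap Z)$ up to a Borel null set.

The sets $F_m\cap Z$ are closed under intersection, include $X$, and generate $\B$. So $\tau$ is a branch. By \eqref{meet}, $\mu_0(\tau^{-1}B)=\lambda(B\cap C)$ for these generating sets $B$, and therefore for all $B\in\B$.
\end{proof}

Two further lemmas are needed for infinite fibers.

\begin{lemma}\label{label}
Assume \textup{(C)}, and let the fibers of $r$ be metrizable. Then there is a continuous $\phi:X\to[0,1]^{\omega_1}$ such that $\{r(y):(y,y')\in D\}$ is $\mu_0$-null for every compact set
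\[
D\subset\{(y,y'):y\ne y',\ r(y)=r(y'),\ \phi(y)=\phi(y')\}.
\]
\end{lemma}

\begin{proof}
For $\mathcal G\subset C(X,[0,1])$ and $f\in C(X,[0,1])$, let $E(\mathcal G,f)$ be the set of $x$ whose fiber contains two points separated by $f$ but by no member of $\mathcal G$. This set is $\sigma$-compact. We claim that, for some $\mathcal G$ of size at most $\aleph_1$, all the sets $E(\mathcal G,f)$ are null.

Otherwise we can choose $f_\alpha$, $\alpha<\omega_2$, recursively so that $E_\alpha=E(\{f_\beta\}_{\beta<\alpha},f_\alpha)$ has positive measure. By (C), some $x$ lies in $E_\alpha$ for uncountably many $\alpha$. The closed sets
\[
\{(y,y')\in r^{-1}(x)\times r^{-1}(x):f_\beta(y)=f_\beta(y')\text{ for all }\beta<\alpha\}
\]
then contain a strictly decreasing chain of length $\omega_1$. This is impossible in a compact metrizable space, and the claim follows.

Let the coordinates of $\phi$ list $\mathcal G$. By compactness, finitely many functions $f$ suffice to separate the pairs in $D$. So the set in the statement lies in a finite union of sets $E(\mathcal G,f)$.
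\end{proof}

\begin{lemma}\label{omega1}
Let $\kappa\le\omega_1$. Let $X'\subset X\times[0,1]^\kappa$ be compact and project onto $X$, and let $\mu'$ be a Radon measure on $X'$ with projection $\mu_0$. Then $\mu'$ has a disintegration along the projection. If $\kappa$ is countable, it has a Borel disintegration.
\end{lemma}

\begin{proof}
For countable $\kappa$, the Borel sigma-algebra of $X\times[0,1]^\kappa$ is the product of the two Borel sigma-algebras. Take a regular conditional distribution of the second coordinate given the first. For a.e.\ $x$ it is carried by the section of $X'$ over $x$; for the other $x$ use a point mass in that section. In this case any two disintegrations agree a.e., since $C([0,1]^\kappa)$ is separable.

For $\kappa=\omega_1$, let $X'_\alpha$ and $\mu'_\alpha$ be the images of $X'$ and $\mu'$ in $X\times[0,1]^\alpha$. We construct disintegrations $q^\alpha$ of $\mu'_\alpha$, for $\alpha\le\omega_1$, so that $q^\alpha_x$ projects to $q^\beta_x$ for every $x$ and every $\beta<\alpha$. Start with $q_x^0=\delta_x$. Given $q^\alpha$, take any disintegration of $\mu'_{\alpha+1}$. It projects to $q^\alpha_x$ for a.e.\ $x$. At each exceptional $x$, replace it by a lift of $q^\alpha_x$ to the section of $X'_{\alpha+1}$. At a limit stage take the projective limit for each $x$. This is again a disintegration, because functions coming from earlier stages are dense in $C(X'_\alpha)$.
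\end{proof}

\subsection{Path measures}
The construction of \cite[Proposition 3.3]{DJ07} does not need $\Delta$ to be measurable.

\begin{proposition}\label{paths}
For each weight $\Delta$ and each $x\in X$ there is a unique probability measure $P_x$ on $\Omega_x$, defined on the sigma-algebra generated by all sets $\theta_n^{-1}(E)$ with $E\subset X$, such that
\[
\int g\circ\theta_n\,dP_x=\sum_{r^n(y)=x}\Delta^{(n)}(y)g(y)=R_\Delta^ng(x)
\]
for all bounded $g$ and all $n$. For a compact system, $P_x$ is Radon on the Borel sets.
\end{proposition}

\begin{proof}
The sets $T_n=\{y\in r^{-n}(x):\Delta^{(n)}(y)>0\}$ are countable. Let $P_x$ be the law of the Markov chain which starts at $x$ and moves from $y\in T_n$ to $y'\in r^{-1}(y)$ with probability $\Delta(y')$. It has the stated marginals, and these determine it. In the compact case, $P_x$ is the continuous image of a Borel probability measure on a closed subset of the Polish space $\prod_nT_n$, with the $T_n$ discrete. Hence it is Radon.
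\end{proof}

\subsection{Main theorem}
We now combine the one-step results with the path measures.

\begin{theorem}\label{main}
Let $r$, $V$ and $\mu_0$ be as in Section \ref{setting}.
\begin{enumerate}
\item[(a)] On an arbitrary measurable space, a weight $\Delta$ satisfies Theorem \ref{onestep}\textup{(i)} if and only if $\hat\mu$ exists and the path measures of $\Delta$ satisfy \eqref{dis} for all bounded $\B_\infty$-measurable $f$. Such a weight exists if and only if there is a sufficient sequence of branches.
\item[(b)] For every compact system with finite fibers, there is a weight whose path measures disintegrate $\hat\mu$. It can be chosen so that \eqref{dis} holds for all bounded Baire functions and for any prescribed countable family of bounded Borel functions.
\item[(c)] For a compact system, $\hat\mu$ has a disintegration whenever there is a continuous $\phi:X\to[0,1]^{\bn}$ such that $y\mapsto(r(y),\phi(y))$ is finite-to-one.
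\item[(d)] The measure $\hat\mu$ has a disintegration for every compact system with metrizable fibers if and only if \textup{(C)} holds. In particular, this assertion is independent of \textup{ZFC}.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Suppose that $\Delta$ satisfies Theorem \ref{onestep}(i). Applying \eqref{step} to $g\cdot(k\circ r)$ shows that $R_\Delta g$ represents $Rg$ for bounded $\B$-measurable $g$. If $N\in\B$ is $\mu_0$-null, then $R_\Delta\chi_N=0$ a.e. So the same conclusion holds for bounded $\mu_0$-measurable $g$. By induction, $R_\Delta^ng$ is $\mu_0$-measurable and represents $R^ng$. Proposition \ref{paths} and \eqref{dual} now give
\[
\int P_x(\theta_n^{-1}B)\,d\mu_0(x)=\mu_n(B)\qquad(B\in\B).
\]
The sets $\theta_n^{-1}B$ form an algebra generating $\B_\infty$. By the monotone class theorem, $x\mapsto P_x(E)$ is $\mu_0$-measurable for every $E\in\B_\infty$. Then $E\mapsto\int P_x(E)\,d\mu_0(x)$ is a measure satisfying \eqref{marg}. Thus it is $\hat\mu$, and \eqref{dis} follows. Conversely, \eqref{dis} for $f=g\circ\theta_1$ is \eqref{step}. The last sentence of (a) is Theorem \ref{onestep}.

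(b) Take thin sets from Lemma \ref{thin}, and choose $\F$ and $\B$ as in Lemma \ref{branch}. By the facts listed in Section \ref{setting}, we can make $\F$ so large that $V$ is $\B$-measurable and the prescribed functions are $\B_\infty$-measurable. The Baire sets of $X_\infty$ belong to $\B_\infty$. Now apply (a). By \eqref{marg}, the measure it produces is the restriction of the Radon measure $\hat\mu$.

We prove (c) together with the ``if'' part of (d). In case (c) let $Q=[0,1]^{\bn}$. In case (d) let $Q=[0,1]^{\omega_1}$ and take $\phi$ from Lemma \ref{label}. We may change $V$ on a null set so that it is Baire; this does not change the $\mu_n$.

The idea is to make all the values of $\phi$ along a path part of its starting point. Define $\Phi:X_\infty\to X\times Q^{\bn}$ by
\[
\Phi(x_0,x_1,\dots)=(x_0,\phi(x_1),\phi(x_2),\dots),
\]
and put
\begin{gather*}
X'=\Phi(X_\infty),\qquad\mu'=\Phi_*\hat\mu,\qquad V'(x,t)=V(x),\\
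r'(x,t_1,t_2,\dots)=(r(x),\phi(x),t_1,t_2,\dots).
\end{gather*}
Since $r'\circ\Phi=\Phi\circ\hat r$, the map $r'$ takes $X'$ onto itself, and the quasi-invariance of $\hat\mu$ gives $r'_*(V'\mu')=\mu'$. So $(X',r',V',\mu')$ is a compact system.

In case (c), $r'$ is finite-to-one and (b) applies. In case (d), $X'$ itself is thin. Indeed, given disjoint compact $F,F'\subset X'$, let $D$ consist of the pairs $(y,y')$ with $r(y)=r(y')$, $\phi(y)=\phi(y')$, and $(y,t)\in F$, $(y',t)\in F'$ for some $t$. Then $D$ is as in Lemma \ref{label}, and $r'F\cap r'F'$ projects into the null set given there. We may therefore apply Lemma \ref{branch} with $\F=\{X'\}$, followed by (a) for the Baire sigma-algebra.

In both cases we obtain path measures $P'_{(x,t)}$ which disintegrate $\hat\mu'$. Let $\Pi:X'_\infty\to X_\infty$ project each term of a path to $X$. By \eqref{marg}, $\Pi_*\hat\mu'=\hat\mu$. For $f\in C(X_\infty)$ put
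\[
Tf(x,t)=\int f\circ\Pi\,dP'_{(x,t)} .
\]
Then $T$ is linear, $Tf(x,t)\le\max_{\Omega_x}f$, and $\int Tf\,d\mu'=\int f\,d\hat\mu$. Moreover, $Tf$ agrees with a bounded function $h$ outside a $\mu'$-null set $N$, where $h$ and $N$ are Borel in case (c) and Baire in case (d).

Let $(q_x)$ be the disintegration of $\mu'$ given by Lemma \ref{omega1}, Borel in case (c). For a fixed $x$, the function $Tf$ may fail to be $q_x$-measurable, so we use the upper integral
\[
\Lambda_x(f)=\int^*Tf\,dq_x .
\]
This functional is sublinear and at most $\max_{\Omega_x}f$. By the Hahn--Banach and Riesz theorems, there is a Radon probability measure $P_x$ on $\Omega_x$ with $\int f\,dP_x\le\Lambda_x(f)$ for all $f\in C(X_\infty)$.

Fix $f$, with $h$ and $N$ as above. For a.e.\ $x$ we have $q_x(N)=0$. For those $x$, $\Lambda_x(\pm f)=\pm\int h\,dq_x$, and hence $\int f\,dP_x=\int h\,dq_x$. Integrating in $x$ gives \eqref{dis}.

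The ``only if'' part of (d) is Theorem \ref{counter}(b) below.
\end{proof}

Part (a) contains Theorem \ref{old}. If $\tau_i^{-1}(B)$ is null for each of the labels $\tau_i$, then $rB$ is null, and so $\nu(B)=0$.

Part (c) contains the standard Borel case. Given a Borel injection $\iota:X\to[0,1]$, the map $x\mapsto(\iota(r^nx))_n$ identifies $r$ with the restriction of the shift on $[0,1]^{\bn}$ to a Borel set. Extend $V$ by zero and let $\phi$ be the identity. Then almost every $P_x$ is carried by the copy of $X_\infty$.

Compact countable spaces are metrizable, so under (C) part (d) applies to all countable-to-one compact systems. We have not decided whether (C) is needed for this smaller class.

\section{Counterexamples}\label{examples}

\begin{theorem}\label{counter}
\leavevmode
\begin{enumerate}
\item[(a)] There is a compact system, with at most two points in each fiber, for which $\hat\mu$ has no Borel disintegration.
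\item[(b)] If \textup{(C)} fails, there is a compact system with metrizable fibers for which $\hat\mu$ has no disintegration.
\end{enumerate}
In both cases $V$ can be taken continuous and strictly positive.
\end{theorem}

We first reduce the problem to a single map. Let $\pi:K\to L$ be a continuous surjection of compact Hausdorff spaces, and $\lambda$ a Radon probability measure on $K$. Let $(X_n,m_n)$ be a copy of $(K,\lambda)$ for $n\ge1$, and of $(L,\pi_*\lambda)$ for $n\le0$. Let $X$ be the one-point compactification of $\bigsqcup_{n\in\mathbb Z}X_n$. Define $r:X_n\to X_{n-1}$ to be $\pi$ for $n=1$ and the identity otherwise, and let $r(\infty)=\infty$. With $w_n=1/(1+n^2)$, put
\[
\mu_0=\sum_nw_nm_n,\qquad V|_{X_n}=w_{n-1}/w_n,\qquad V(\infty)=1 .
\]
This is a compact system with $V$ continuous and positive. Its fibers are singletons or fibers of $\pi$. We have $\mu_0|_{X_0}=\pi_*\lambda$ and $\mu_1|_{X_1}=\lambda$. So if $(P_x)$ is a disintegration, or a Borel disintegration, of $\hat\mu$, then $((\theta_1)_*P_l)_{l\in X_0}$ is one of $\lambda$ along $\pi$.

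This construction already gives simple systems covered by Theorem \ref{main}(b) but not by Theorem \ref{old}. Let $L=[0,1]$, let $K$ be the ordered space obtained by splitting each point of a nonmeasurable subset of $(0,1)$ in two, and let $\lambda$ be a lift of Lebesgue measure. Then $\#r^{-1}(x)$ is not $\mu_0$-measurable.

Both parts of Theorem \ref{counter} use the following probability space. Let $(Y,m)$ be a compact Radon probability space, and $A$ a set of size $\aleph_2$. Let $I$ be a set, with a two-element set $e(i)\subset A$ attached to each $i\in I$. Give $S=\{0\}\cup\{1/n:n\ge1\}$ a probability measure which charges every point. Put
\[
\Sigma=Y\times S^A\times\prod_{i\in I}\{\text{subsets of }e(i)\},
\]
with points $p=(y,s,u)$. Call a value $a\subset e(i)$ \emph{allowed} by $s$ if $a=\emptyset$, or if $s_c\ne0$ for some $c\in a$. Choose $y$ and the $s_c$ independently. Given these, choose the $u_i$ independently, each uniformly among its allowed values. This defines a Baire probability measure on $\Sigma$. Let $\rho$ be its Radon extension.

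\begin{lemma}\label{switch}
Let $H_c\subset\Sigma$, $c\in A$, be compact sets of positive measure. Then there are distinct $c,d\in A$, a point $p\in H_c\cap H_d$, and a countable set $J\subset I$ containing no $i$ with $e(i)=\{c,d\}$, with the following property. If some coordinates $u_i$ of $p$, with $i\notin J$, are changed, each to $\emptyset$ or to a set containing $d$, then the resulting point lies in $H_c$. The same holds with $c$ and $d$ interchanged.
\end{lemma}

\begin{proof}
Enclose $H_c$ in a Baire set $Z_c$ of the same measure. The support of $\rho|_{Z_c}$ then lies in $H_c$. The set $Z_c$ depends only on $y$, $s|_{A_c}$ and $u|_{J_c}$, for some countable $A_c\subset A$ and $J_c\subset I$. Enlarge $A_c$ so that it contains $e(j)$ for all $j\in J_c$.

For some integer $N$, there are $\aleph_2$ indices $c$ with $\rho(H_c)>1/N$. Among them choose, in succession, disjoint sets $B_1,\dots,B_N$ of size $\aleph_1$ such that $B_k$ misses $A_c$ for all $c\in B_1\cup\dots\cup B_{k-1}$. Then choose $c_N\in B_N,\dots,c_1\in B_1$, in this order, with $c_k\notin A_{c_l}$ for $l>k$. Now $c_k\notin A_{c_l}$ whenever $k\neq l$. Two of these indices, say $c$ and $d$, satisfy $\rho(H_c\cap H_d)>0$. Take $p$ in the support of $\rho|_{H_c\cap H_d}$, and put $J=J_c\cup J_d$. Since $d\notin A_c$ and $c\notin A_d$, no $i\in J$ has $e(i)=\{c,d\}$.

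Let $p'$ be obtained from $p$ as in the statement. A basic neighborhood of $p'$ has the form $W\cap W'$. Here $W$ is a basic Baire neighborhood of $p$ not involving the changed coordinates, and $W'$ prescribes the new values of finitely many changed coordinates. We have $\rho(W\cap Z_c)>0$. The condition which $W$ imposes on $s_d$ is met by some $\varepsilon\ne0$, because $0$ is not isolated in $S$.

Given $(y,s)$, the conditional probability of $W\cap Z_c$ is a product of the following factors:
\begin{itemize}
\item the indicator of the conditions which $W$ imposes on $(y,s)$;
\item the probability of $Z_c$ together with the conditions which $W$ imposes on $u|_{J_c}$, which does not depend on $s_d$;
\item finitely many probabilities that a coordinate $u_j$, $j\notin J_c$, takes a prescribed value.
\end{itemize}
Replacing $s_d$ by $\varepsilon$ keeps every allowed value allowed, so it makes no positive factor vanish. By Fubini's theorem, $\rho(W\cap Z_c\cap\{s_d=\varepsilon\})>0$.

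When $s_d=\varepsilon$, all the values prescribed by $W'$ are allowed. Given $(y,s)$, those coordinates are independent of $W\cap Z_c$. Hence $\rho(W\cap W'\cap Z_c)>0$. So $p'$ lies in the support of $\rho|_{Z_c}$, and therefore in $H_c$. The other assertion is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
(a) Let $Y$ be a point. We define $I=\bigcup_{\alpha<\omega_1}I_\alpha$ recursively, writing $I_{<\alpha}=\bigcup_{\beta<\alpha}I_\beta$. The level $I_\alpha$ consists of all tuples $i=(\alpha,\{c,d\},s,v)$, where $c\ne d$ are in $A$, $s\in S^A$, and $v$ assigns a subset of $e(j)$ to each $j\in I_{<\alpha}$. Put $e(i)=\{c,d\}$.

For such an $i$ and for $b\in e(i)$, let $p_{i,b}=(s,u)\in\Sigma$, where $u=v$ on $I_{<\alpha}$, $u_i=\{b\}$, and $u_j=\emptyset$ for all other $j$. This point determines $i$, as the unique index of highest level with a nonempty value. So the pairs $\{p_{i,c},p_{i,d}\}$ are disjoint.

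Identify the two points of each pair. This equivalence relation is closed. Indeed, if a net of such pairs converges to a pair of distinct points, then the limits differ in some discrete coordinate $u_j$, and eventually the net is the pair indexed by $j$. Thus the quotient $L$ of $K=\Sigma$ is compact Hausdorff, and the quotient map $\pi$ is at most two-to-one. Let $\lambda=\rho$.

For $c\in A$ put
\[
N_c=\{s_c=0\}\cap\bigcup_{i:\,c\in e(i)}\{u_i=\{c\}\}.
\]
This Borel set is a union of relatively open null subsets of the compact set $\{s_c=0\}$. It is therefore null, since $\rho$ is Radon.

Suppose that $(\lambda_l)$ is a Borel disintegration. Then $\lambda_l(N_c)=0$ for a.e.\ $l$. So there are compact sets $H_c\subset\{s_c=0\}$ of positive measure with $\lambda_{\pi(p)}(N_c)=0$ for all $p\in H_c$. Take $c$, $d$, $p=(s,u)$ and $J$ from Lemma \ref{switch}. Choose $\alpha$ with $J\subset I_{<\alpha}$, and let $i=(\alpha,\{c,d\},s,u|_{I_{<\alpha}})$. By the lemma, $p_{i,d}\in H_c$ and $p_{i,c}\in H_d$. Hence their common image $l$ satisfies $\lambda_l(N_c\cup N_d)=0$.

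But $s_c=s_d=0$, so $p_{i,c}\in N_c$ and $p_{i,d}\in N_d$. Thus $N_c\cup N_d$ contains the whole fiber over $l$, a contradiction.

(b) Let $(Y,m)$ and $(M_c)_{c\in A}$ witness the failure of (C). Let $I$ be the set of two-element subsets of $A$, with $e(i)=i$. Put $L=\Sigma$. Let $K$ be the closed set of all $(p,t)\in\Sigma\times\{0,1\}^A$, $p=(y,s,u)$, such that for all distinct $c,d$,
\[
t_c=1\ \Rightarrow\ y\in M_c,\qquad\quad u_{\{c,d\}}=\{c,d\}\ \Rightarrow\ t_ct_d=0 .
\]
The projection $\pi:K\to L$ is onto, since $t=0$ is always permitted. The fiber over $p$ embeds in $\{0,1\}^{\{c\,:\,y\in M_c\}}$. The exponent is countable, so the fiber is metrizable.

Put $E_c=\{y\in M_c,\ s_c=0\}$, a set of positive measure. Let $\lambda$ be the Radon measure on $\Sigma\times\{0,1\}^A$ under which $p$ has law $\rho$ and, for each $c$, $t_c=\chi_{E_c}(p)$ almost surely. It is the projective limit of the corresponding measures for finite subsets of $A$. Each condition defining $K$ fails only on an open $\lambda$-null set. Hence $\lambda$ is carried by $K$.

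Suppose that $(\lambda_p)$ is a disintegration. Testing on $t_c\cdot(k\circ\pi)$ with $k\in C(L)$ gives $\lambda_p(t_c=1)=\chi_{E_c}(p)$ for a.e.\ $p$. Choose compact sets $H_c\subset E_c$ of positive measure on which $\lambda_p(t_c=1)=1$. Take $c$, $d$ and $p$ from Lemma \ref{switch}, and let $p'$ be obtained from $p$ by setting $u_{\{c,d\}}=\{c,d\}$. Then $p'\in H_c\cap H_d$, so $\lambda_{p'}(t_c=t_d=1)=1$. But no point of $K$ over $p'$ has $t_c=t_d=1$, a contradiction.
\end{proof}

A Radon measure with an almost strong lifting yields Borel disintegrations of all Radon measures which map continuously to it \cite[\S453]{Fre}. So the measure $\mu_0$ in Theorem \ref{counter}(a) has no almost strong lifting, and by Theorem \ref{old} its Borel system admits no measurable labelling. Theorem \ref{main}(b) nevertheless represents its measure $\hat\mu$ as a mixture of random walks, on all Baire sets.

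\begin{thebibliography}{CKR}

\bibitem[BJ]{BJ} S. Bezuglyi and P. E. T. Jorgensen, \emph{Infinite-dimensional transfer operators, endomorphisms, and measurable partitions}, arXiv:1702.02657.

\bibitem[BN]{BN} P. Borodulin-Nadzieja, \emph{Measures and fibers}, arXiv:1603.07501.

\bibitem[CKR]{CKR} B. Cascales, V. Kadets and J. Rodr\'\i guez, \emph{Measurability and selections of multi-functions in Banach spaces}, J. Convex Anal. 17 (2010), 229--240.

\bibitem[DJ]{DJ07} D. E. Dutkay and P. E. T. Jorgensen, \emph{Disintegration of projective measures}, Proc. Amer. Math. Soc. 135 (2007), 169--179; arXiv:math/0408151.

\bibitem[DK]{DK} M. D\v zamonja and K. Kunen, \emph{Properties of the class of measure separable compact spaces}, Fund. Math. 147 (1995), 261--277.

\bibitem[DP]{DP} M. D\v zamonja and G. Plebanek, \emph{Precalibre pairs of measure algebras}, Topology Appl. 144 (2004), 67--94.

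\bibitem[Fre]{Fre} D. H. Fremlin, \emph{Measure Theory, Vol.~4: Topological Measure Spaces}, Torres Fremlin, 2003.

\bibitem[Gra]{Gra} S. Graf, \emph{A measurable selection theorem for compact-valued maps}, Manuscripta Math. 27 (1979), 341--352.

\bibitem[IT]{IT} A. Ionescu Tulcea and C. Ionescu Tulcea, \emph{On the lifting property (IV). Disintegration of measures}, Ann. Inst. Fourier 14 (1964), no.~2, 445--472.

\bibitem[JaT]{JaT} A. Jamneshan and T. Tao, \emph{Foundational aspects of uncountable measure theory: Gelfand duality, Riesz representation, canonical models, and canonical disintegration}, arXiv:2010.00681.

\bibitem[JT]{JT} P. Jorgensen and F. Tian, \emph{Transfer operators, induced probability spaces, and random walk models}, arXiv:1510.05573.

\bibitem[Los]{Los} V. Losert, \emph{A measure space without the strong lifting property}, Math. Ann. 239 (1979), 119--128.

\end{thebibliography}
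\end{document}
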